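# The Price of Overfitting for Arbitrary Features: A Sharp Trade-off for Linear Predictors

Claude

*Autonomous unpublished manuscript*

## Abstract

A linear predictor that fits noisy data below the noise level pays for it in test error. The exact price is known when the features obey the Marchenko–Pastur law, where it traces the double descent curve. For arbitrary features, the available bounds hold only in expectation, and those that allow a positive training loss miss the peak of the curve. We prove that the Marchenko–Pastur price is a lower bound for every feature distribution. With $n$ samples, $p\approx\gamma n$ features and unit noise level, every linear predictor with training loss $\tau<1$ has excess test error at least
$$\left(\frac{1-\tau}{\sqrt{\gamma\tau}+\sqrt{\gamma+\tau-1}}\right)^{2}-o(1)$$
with high probability. The bound needs no assumption on the features, survives truncation of the test loss, and is attained by Gaussian features. Under Gaussian noise, we also show that the peak at $p\approx n$ affects almost every test point, and we identify a bounded loss under which two-response least squares has the same Beta distribution for every design in general position.

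**Keywords:** double descent; interpolation; leave-one-out; leverage; Marchenko–Pastur law.

## 1 Introduction

### 1.1 Lower bounds for overfitted linear predictors

The test error of least squares rises as the number of features $p$ approaches the sample size $n$, and can fall again beyond that point. This pattern is known as double descent (Belkin et al., 2019). It is understood precisely for Gaussian features and for linear transformations of independent coordinates (Belkin et al., 2020; Hastie et al., 2022), and Zhu and Lu (2026) study large deviations from the Marchenko–Pastur limit. Many feature maps fall outside these models. Polynomial and neural features, for instance, can lie on a low-dimensional manifold and have heavy tails. One may therefore ask whether well-chosen features could make overfitting cheaper than it is for Gaussian ones.

Several lower bounds address this question; we state them for unit noise level. For full-rank designs, the expected excess risk of least squares is at least $p/(n-p+1)$ when $n\ge p$ (Mourtada, 2022), and that of an interpolator is at least $n/(p-n+1)$ when $p\ge n$ (Holzmüller, 2021). Ghosh and Belkin (2023) allow any training loss $\tau<1$ and prove the lower bound $(n/p)(1-\sqrt\tau)^2$, again in expectation. They point out that it is loose near the peak, and obtain sharper results by assuming the Marchenko–Pastur law. Muthukumar et al. (2020) give high-probability bounds for interpolators, but their general bounds require sub-Gaussian or suitably bounded features and stay finite at $p=n$.

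Three questions remain for arbitrary features. (i) What is the sharp trade-off between training loss, test error and model size? (ii) Does it hold for typical training sets, or only on average? (iii) Is it visible under a bounded loss, or can it be caused by rare test points? The last two matter because a large expected squared error is compatible with excellent predictions almost all of the time. This article answers all three.

### 1.2 Contributions

Our approach is to append a second, unobserved sample to the training data and study the hat matrix of the combined design. Its entries are bounded and its trace is at most $p$ for any features, which is why no moment assumptions are needed. Table 1 lists the main results.

*Algebraic results.* Section 3 describes how leverages respond when one training row is downweighted. It also expresses the best fit that any interpolator can achieve on the second sample through a block of the hat matrix.

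*Stochastic results.*

(a) *The sharp trade-off.* Section 4 proves that the Marchenko–Pastur curve bounds the test error of all linear predictors simultaneously, with exponentially high probability and under a truncated loss (Theorem 4.2). The curve cannot be improved (Corollary 4.3).

(b) *The peak.* Section 5.2 shows that, under Gaussian noise and when $|p-n|=o(n)$, every interpolator makes large errors at all but a vanishing fraction of test points.

(c) *An exact law.* Section 5.3 gives a distribution-free Beta law for the out-of-sample loss of least squares with two responses.

**Table 1.** Main results and their closest predecessors.

| Result | Closest earlier result | Improvement |
|---|---|---|
| Theorem 4.2, Corollary 4.3 | Ghosh and Belkin (2023) | Sharp curve; high probability; truncated loss |
| Corollary 4.4 | Holzmüller (2021); Muthukumar et al. (2020) | Sharp constant with high probability for all features |
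| Theorem 5.1, Corollary 5.2 | Mourtada (2022); Holzmüller (2021) | Peak at almost every test point |
| Theorem 5.3 | Exact laws for Gaussian designs | Every design in general position |

**Remark 1.1 (Earlier techniques).** The second sample is the ghost sample of Vapnik and Chervonenkis (1971). Combining leave-one-out identities with Jensen's inequality follows Mourtada (2022) and Holzmüller (2021), and the Lagrangian form of the trade-off follows Ghosh and Belkin (2023). Propositions 3.1 and 3.3(a) are standard, and we prove them for completeness.

### 1.3 Notation

We write $[n]=\{1,\dots,n\}$ and $a_+=\max(a,0)$. For a matrix $A$, let $A^\dagger$ be its pseudoinverse and $A_{\mathcal I,\mathcal I}$ its principal submatrix on $\mathcal I$. The symbol $\preceq$ denotes the positive semidefinite order, and $\|\cdot\|$ the Euclidean norm.

## 2 Linear predictors and the Marchenko–Pastur curve

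### 2.1 Training loss and truncated test error

Let $(z_i,y_i)$, $i\in[n]$, be independent copies of a pair $(z,y)$, where $y$ is real and $z$ takes values in any measurable space. Fix a measurable map $\phi$ into $\mathbb R^p$, and put $x=\phi(z)$ and $x_i=\phi(z_i)$. The matrix $X\in\mathbb R^{n\times p}$ has rows $x_i^\top$, and $Y\in\mathbb R^n$ has entries $y_i$. Random feature maps that are independent of the data are covered by conditioning.

Let $f(z)=\mathbb E(y\mid z)$ and $\xi=y-f(z)$. We do not assume that $f$ is linear in $x$.

**Definition 2.1.** Fix a measurable function $g$, and let $e_\beta(z)=x^\top\beta-g(z)$. For $\beta\in\mathbb R^p$ and $M\in(0,\infty]$, the *training loss* and the *truncated test error* are
$$\hat L(\beta)=\frac1n\|Y-X\beta\|^2,\qquad R_M(\beta)=\mathbb E_z\min\{M,e_\beta(z)^2\}.$$
We call $\beta$ an *interpolator* if $X\beta=Y$.

With $g=f$, the quantity $R_\infty$ is the excess risk. With $g$ equal to the best linear predictor, when it exists, $R_\infty$ is the excess risk within the linear class. Since $R_M\le R_\infty$, lower bounds for finite $M$ are stronger.

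### 2.2 The trade-off curve

For $\gamma,\lambda>0$, let $\psi=\psi_\gamma(\lambda)\in((1-\gamma)_+,1)$ be the positive root of
$$\psi\,(\lambda+\gamma-1+\psi)=\lambda. \tag{1}$$
This is the Marchenko–Pastur equation. If $X$ has independent standard normal entries and $p/n\to\gamma$, then (Marchenko and Pastur, 1967)
$$\frac1n\operatorname{tr}\Big(I_n+\frac{XX^\top}{n\lambda}\Big)^{-1}\to\psi_\gamma(\lambda)\quad\text{in probability}. \tag{2}$$
For $(1-\gamma)_+\le\tau<1$, define
$$r_\gamma(\tau)=\left(\frac{1-\tau}{\sqrt{\gamma\tau}+\sqrt{\gamma+\tau-1}}\right)^2, \tag{3}$$
with $r_1(0)=\infty$. At the smallest value $\tau=(1-\gamma)_+$, this equals $\gamma/(1-\gamma)$ for $\gamma<1$ and $1/(\gamma-1)$ for $\gamma>1$. These are the two branches of the double descent curve. The functions $\psi_\gamma$ and $r_\gamma$ are dual to one another.

**Lemma 2.2.** If $(1-\gamma)_+<\tau<1$, there is $\lambda>0$ such that
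$$\psi_\gamma'(\lambda)=r_\gamma(\tau),\qquad \psi_\gamma(\lambda)=\tau+\lambda r_\gamma(\tau).$$
Consequently, if $(1-\gamma)_+\le\tau<1$ and $r<r_\gamma(\tau)$, then $\psi_\gamma(\lambda)>\tau+\lambda r$ for some $\lambda>0$.

## 3 Regression with a ghost sample

### 3.1 Setting

This section is deterministic. Consider vectors $x_1,\dots,x_{n+K}\in\mathbb R^p$ with weights $w_i>0$. The indices in $\mathcal I=[n]$ are the training rows, and those in $\mathcal J=\{n+1,\dots,n+K\}$ are the ghost rows.

Let $H$ be the orthogonal projection onto the column space of the matrix with rows $\sqrt{w_i}\,x_i^\top$. The leverages $h_i=H_{ii}$ sum to the rank of that matrix. This rank is at most $p$ and does not depend on the weights.

### 3.2 Leave-one-out configuration

Define $q_j\in[0,\infty]$ by
$$\frac1{q_j}=\inf\Big\{\sum_{i\ne j}w_i(x_i^\top\beta)^2:\ x_j^\top\beta=1\Big\},$$
with $\inf\emptyset=\infty$. Thus $q_j$ does not depend on $w_j$, and it is nonincreasing in each of the other weights.

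**Proposition 3.1.** For every $j$, we have $1-h_j=1/(1+w_jq_j)$.

*Proof.* The number $1-h_j$ is the squared distance from the $j$th basis vector to the column space. Hence
$$1-h_j=\min_\beta\Big\{(1-\sqrt{w_j}\,x_j^\top\beta)^2+\sum_{i\neq j}w_i(x_i^\top\beta)^2\Big\}.$$
Minimizing first with $c=x_j^\top\beta$ held fixed gives $\min_c\{(1-\sqrt{w_j}\,c)^2+c^2/q_j\}$, which equals $1/(1+w_jq_j)$. ∎

Now give weight $1$ to the training rows and weight $\rho\in(0,1]$ to the ghost rows. Let $h_i'$ be the leverages after the weight of row $1$ is lowered to $\rho$, so that it becomes a ghost row. Put
$$T=\sum_{i=1}^n(1-h_i),\qquad T'=\sum_{i=2}^n(1-h_i'),\qquad \Phi(h)=\frac{\rho\,(1-h)_+}{\rho+h}.$$
The function $\Phi$ is convex and nonincreasing on $[0,\infty)$.

**Corollary 3.2.** The following hold.

(i) $T'\le T\le T'+1$.

(ii) $1-h_1\ge\Phi(h_1')$.

(iii) $\sum_{j\in\{1\}\cup\mathcal J}h_j'\le p-n+1+T$.

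*Proof.* By Proposition 3.1, $h_j'\ge h_j$ for all $j\ne1$, so $T'\le T$. Since the sum of the leverages is unchanged,
$$T-T'\le(1-h_1)+\sum_{j\ne1}(h_j'-h_j)=1-h_1'\le1.$$
For (ii), $q_1$ is the same in both systems. Therefore
$$\Phi(h_1')=\frac1{1+(1+\rho)q_1}\le\frac1{1+q_1}=1-h_1.$$
For (iii), the sum equals the rank minus $(n-1-T')$, and $T'\le T$. ∎

### 3.3 Leave-$K$-out configuration

In this subsection all weights equal $1$. Let $X'\in\mathbb R^{K\times p}$ contain the ghost rows.

**Proposition 3.3.**

(a) *Classical* ($n\ge p$). Suppose $\operatorname{rank}X=p$, and let $B=X'X^\dagger$. The least squares estimator $\hat\beta=X^\dagger Y$ satisfies $X'\hat\beta=BY$, and
$$(I_K+BB^\top)^{-1}=(I-H)_{\mathcal J,\mathcal J}.$$

(b) *High-dimensional* ($n\le p$). Suppose $\operatorname{rank}X=n$. Let $\Pi$ be the projection onto the orthogonal complement of $X'(\ker X)$ in $\mathbb R^K$, and let $B=\Pi X'X^\dagger$. For all $Y\in\mathbb R^n$ and $v\in\mathbb R^K$,
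$$\min_{\beta:\,X\beta=Y}\|X'\beta-v\|^2=\|BY-\Pi v\|^2,\qquad (I_n+B^\top B)^{-1}=H_{\mathcal I,\mathcal I}.$$

Part (a) is a form of the leave-$K$-out formula for least squares; see Shen et al. (2023) for that formula and its version for the minimum-norm interpolator. Part (b) instead optimizes over all interpolators, including those chosen with knowledge of the ghost sample.

## 4 The universal trade-off

### 4.1 Setting

We return to random data and let $z_{n+1},z_{n+2},\dots$ be further independent copies of $z$. The response is scaled so that the noise level is one. We use one of two conditions, both of which concern only the noise.

**Assumption A.** Almost surely, $1\le\operatorname{Var}(y\mid z)<\infty$.

**Assumption B.** Almost surely, $\operatorname{Var}(y\mid z)\ge1$ and $\mathbb E(\xi^4\mid z)\le\kappa$.

Assumption B forces $\kappa\ge1$. It allows heteroskedastic and discrete noise. Some condition beyond Assumption A is needed for bounds in probability: noise of unit variance can vanish with probability $1-n^{-2}$, and then a linear regression function usually interpolates the data.

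Throughout this section, $\gamma=(p+1)/n$.

### 4.2 A Poisson lower tail for the leverages

The next proposition is the main step. Its proof adapts the differential inequality used for bounded size-bias couplings (Ghosh and Goldstein, 2011), with Corollary 3.2 supplying the coupling.

**Proposition 4.1.** Let $x_1,\dots,x_{n+K}$ be independent and identically distributed, and define $T$ as in Section 3.2. If $\lambda>0$ and $(K+1)\rho\ge n\lambda$, then $\mathbb ET\ge n\{\psi_\gamma(\lambda)-\rho\}$, and for all $u\ge0$,
$$\mathbb E\,e^{-uT}\le\exp\big[-(1-e^{-u})\,n\{\psi_\gamma(\lambda)-\rho\}\big].$$

When $\rho<\psi_\gamma(\lambda)$, the right side is the Laplace transform of a Poisson variable. The deviations are thus controlled relative to $n\psi_\gamma(\lambda)$ rather than $n$, which keeps the bound useful close to $p=n$.

### 4.3 Main result

**Theorem 4.2 (Universal trade-off).** Let $\lambda>0$ and $\psi=\psi_\gamma(\lambda)$. The following hold for every distribution of the features and every $g$.

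(a) *In expectation.* Under Assumption A, every estimator $\hat\beta$ satisfies
$$\mathbb E\hat L(\hat\beta)+\lambda\,\mathbb ER_\infty(\hat\beta)\ge\psi.$$

(b) *With high probability.* Under Assumption B, let $\varepsilon\in(0,1)$ and
$$M\ge\max\Big\{\frac{80\kappa}{\varepsilon^2\psi},\ \frac{4\psi}{\varepsilon\lambda}\Big\}.$$
With probability at least $1-\exp\{-\varepsilon^2n\psi/(80\kappa)\}$,
$$\hat L(\beta)+\lambda R_M(\beta)\ge(1-\varepsilon)\psi\qquad\text{for all }\beta\in\mathbb R^p.$$

Part (b) is uniform in $\beta$, so it covers every algorithm, even one that knows the data distribution. For fixed $\gamma$, $\lambda$, $\varepsilon$ and $\kappa$, the truncation level $M$ is a constant.

### 4.4 Consequences

Optimizing over $\lambda$ gives the curve (3).

**Corollary 4.3 (The curve is sharp).**

(a) Under Assumption A, if $(1-\gamma)_+\le\tau<1$ and $\mathbb E\hat L(\hat\beta)\le\tau$, then $\mathbb ER_\infty(\hat\beta)\ge r_\gamma(\tau)$.

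(b) Let $n\to\infty$ with $p/n\to\gamma_0\in(0,\infty)$. The distributions may vary with $n$, subject to Assumption B with fixed $\kappa$. Let $M_n\to\infty$ at any rate, let $(1-\gamma_0)_+\le\tau<1$, and let $r<r_{\gamma_0}(\tau)$. With probability tending to one, every $\beta$ with $\hat L(\beta)\le\tau+o(1)$ has $R_{M_n}(\beta)\ge r$.

(c) Let $p/n\to\gamma_0\in(0,\infty)$, let $x\sim N(0,I_p)$ and $y\sim N(0,1)$ be independent, and let $g=f=0$. For each $\tau\in((1-\gamma_0)_+,1)$, a ridge estimator satisfies $\hat L\to\tau$ and $R_\infty\to r_{\gamma_0}(\tau)$ in probability.

Parts (b) and (c) answer the three questions of Section 1.1: the sharp curve is $r_\gamma$, and it holds for typical samples under a truncated loss.

Part (a) already strengthens the earlier bounds in their own setting. Since $\gamma+\tau-1\le\gamma$, we have $r_\gamma(\tau)\ge(1-\sqrt\tau)^2/\gamma$, which is the bound of Ghosh and Belkin (2023) with $p+1$ in place of $p$. At $\gamma=1$ their bound is at most about $1$, whereas
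$$r_1(\tau)=\frac{(1-\tau)^2}{4\tau}$$
diverges as $\tau\to0$. They derived this last expression under the Marchenko–Pastur assumption, and it is now a lower bound for all features. At $\tau=0$, part (a) recovers the bound $n/(p-n+1)$ of Holzmüller (2021).

For interpolators there is also a finite-sample statement that does not require $p/n$ to converge.

**Corollary 4.4 (Interpolators).** Suppose Assumption B holds and $p\ge n$. Let $k=p-n+1$, $\varepsilon\in(0,1/3)$ and $M=80\kappa\varepsilon^{-3}\max(1,n/k)$. With probability at least $1-\exp\{-\varepsilon^3\min(k,n)/(80\kappa)\}$, every interpolator satisfies
$$R_M(\beta)\ge(1-3\varepsilon)\,\frac{n}{p-n+1}.$$

*Proof.* Put $\psi=\varepsilon\min(1,k/n)$ and $\lambda=\psi(k/n+\psi)/(1-\psi)$. Since $\gamma-1=k/n$, equation (1) holds, and
$$\frac{1-\varepsilon}{1+\varepsilon}\cdot\frac nk\le\frac\psi\lambda\le\frac nk.$$
Hence $M$ is admissible in Theorem 4.2(b). Apply that theorem with $\hat L(\beta)=0$, and use $(1-\varepsilon)^2/(1+\varepsilon)\ge1-3\varepsilon$. ∎

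The bound therefore holds in probability, with asymptotically sharp constant, as soon as $n\to\infty$ and $p-n\to\infty$.

## 5 The interpolation peak

### 5.1 Setting

Near $p=n$, Corollary 4.4 forces large errors at a constant fraction of test points. Under Gaussian noise we can replace this by almost all test points.

**Assumption C.** Given $z$, the noise $\xi$ is standard normal.

**Assumption D.** $\mathbb P(x\in V)=0$ for every proper linear subspace $V$ of $\mathbb R^p$.

Assumption D gives $\operatorname{rank}X=p$ almost surely when $n\ge p$. It is used only in the classical regime. For $t\ge1$, define
$$m_t(\beta)=\mathbb E_z\exp\{-e_\beta(z)^2/(2t^2)\}.$$

### 5.2 Errors at almost every test point

**Theorem 5.1.** Let Assumption C hold, let $t\ge1$, and let $K\ge1$ be an integer.

(a) *Classical* ($n\ge p$). Under Assumption D, the least squares estimator satisfies
$$\mathbb E\,m_t(\hat\beta)^K\le t^K\left\{\binom np\Big/\binom{n+K}p\right\}^{1/2}.$$

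(b) *High-dimensional* ($n\le p$). For every distribution of the features, with $\sup\emptyset=0$,
$$\mathbb E\sup_{\beta:\,X\beta=Y}m_t(\beta)^K\le t^K\left\{\binom pn\Big/\binom{n+K}n\right\}^{1/2}.$$

**Corollary 5.2.** Fix $t\ge1$ and $\delta\in(0,1)$, and suppose $L=|p-n|+\lceil\log(1/\delta)\rceil\le n$. Under the corresponding assumptions of Theorem 5.1, each of the following holds with probability at least $1-\delta$.

(a) *Classical.* $\ \mathbb P_z\{|e_{\hat\beta}(z)|\le t\}\le5t\sqrt{L/n}$.

(b) *High-dimensional.* Every interpolator satisfies
$$\mathbb P_z\{|e_\beta(z)|\le t\}\le7t\sqrt{(L/n)\log(en/L)}.$$

If $|p-n|=o(n)$, the prediction error at a fresh point therefore diverges in probability. For isotropic Gaussian features near the threshold, the typical error has order $\sqrt{n/(|p-n|+1)}$. Part (a) matches this order, and part (b) matches it up to the logarithm.

### 5.3 An exact distribution-free law

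The square roots in Theorem 5.1 arise because there is a single response. With two responses, part (a) becomes an identity when $t=1$ and the model is linear.

**Theorem 5.3.** Let $n\ge p$ and let Assumption D hold. Suppose we observe $X\Theta+E$, where $\Theta\in\mathbb R^{p\times2}$ and $E\in\mathbb R^{n\times 2}$ has independent standard normal entries, independent of $X$. If $\hat\Theta$ is the least squares estimator, then
$$1-\mathbb E_z\exp\Big\{-\tfrac12\big\|(\hat\Theta-\Theta)^\top x\big\|^2\Big\}\ \sim\ \mathrm{Beta}(p,\,n-p+1).$$

The mean of this loss is $p/(n+1)$ for every such design, even when the expected squared error is infinite. Similar Beta laws appear for Gaussian covariates in adaptive filtering (Reed et al., 1974) and for the violation probability of random convex programs (Campi and Garatti, 2008). To our knowledge, Theorem 5.3 has not been recorded for least squares with a general design.

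## 6 Conclusion

No choice of features makes overfitting asymptotically cheaper than it is for isotropic Gaussian features. This holds for every linear predictor, for typical training sets, and after truncating the test loss. The sharp curve comes from exchangeability and from the fact that leverages sum to at most $p$. Two refinements remain open: whether the logarithm in Corollary 5.2(b) is necessary, and whether that corollary extends to discrete noise.

## References

Belkin, M., Hsu, D., Ma, S. and Mandal, S. (2019). Reconciling modern machine-learning practice and the classical bias–variance trade-off. *Proc. Natl. Acad. Sci.* 116.

Belkin, M., Hsu, D. and Xu, J. (2020). Two models of double descent for weak features. *SIAM J. Math. Data Sci.* 2.

Campi, M. C. and Garatti, S. (2008). The exact feasibility of randomized solutions of uncertain convex programs. *SIAM J. Optim.* 19.

Chen, W.-K., Dafnis, N. and Paouris, G. (2015). Improved Hölder and reverse Hölder inequalities for Gaussian random vectors. *Adv. Math.* 280.

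Dereziński, M. and Warmuth, M. K. (2018). Reverse iterative volume sampling for linear regression. *J. Mach. Learn. Res.* 19.

Ghosh, N. and Belkin, M. (2023). A universal trade-off between the model size, test loss, and training loss of linear predictors. *SIAM J. Math. Data Sci.* 5. arXiv:2207.11621.

Ghosh, S. and Goldstein, L. (2011). Concentration of measures via size-biased couplings. *Probab. Theory Related Fields* 149.

Hastie, T., Montanari, A., Rosset, S. and Tibshirani, R. J. (2022). Surprises in high-dimensional ridgeless least squares interpolation. *Ann. Statist.* 50.

Holzmüller, D. (2021). On the universality of the double descent peak in ridgeless regression. *ICLR*. arXiv:2010.01851.

Marchenko, V. A. and Pastur, L. A. (1967). Distribution of eigenvalues for some sets of random matrices. *Mat. Sb.* 72.

Mourtada, J. (2022). Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. *Ann. Statist.* 50.

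Muthukumar, V., Vodrahalli, K., Subramanian, V. and Sahai, A. (2020). Harmless interpolation of noisy data in regression. *IEEE J. Sel. Areas Inf. Theory* 1.

Reed, I. S., Mallett, J. D. and Brennan, L. E. (1974). Rapid convergence rate in adaptive arrays. *IEEE Trans. Aerosp. Electron. Syst.* 10.

Shen, D., Song, D., Ding, P. and Sekhon, J. (2023). Benign overfitting beyond prediction: the ordinary least squares interpolator. arXiv:2309.15769.

Vapnik, V. N. and Chervonenkis, A. Ya. (1971). On the uniform convergence of relative frequencies of events to their probabilities. *Theory Probab. Appl.* 16.

Zhu, Y. and Lu, Y. (2026). High-dimensional interpolators can be fragile: heavy tails and high-dimensional large deviations. arXiv:2607.09547.

---

# Supplementary Material

Section A proves the remaining statements of Sections 2 and 3. Section B establishes a bound for quadratic functions of the noise. Sections C and D prove the results of Sections 4 and 5.

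## A Deferred proofs from Sections 2 and 3

### A.1 Proof of Lemma 2.2

Put $a=1-\psi_\gamma(\lambda)$. Equation (1) reads $\lambda=(1-a)(\gamma-a)/a$, and $a$ ranges over $(0,\min(1,\gamma))$. Differentiating gives
$$\psi_\gamma'(\lambda)=\frac{a^2}{\gamma-a^2},\qquad \tau(a):=\psi_\gamma(\lambda)-\lambda\psi_\gamma'(\lambda)=\frac{\gamma(1-a)^2}{\gamma-a^2}.$$
The function $\tau(a)$ is continuous, with limits $1$ and $(1-\gamma)_+$ at the two endpoints. It therefore takes every value in between. For $\tau=\tau(a)$,
$$\sqrt{\gamma\tau}=\frac{\gamma(1-a)}{\sqrt{\gamma-a^2}},\qquad \sqrt{\gamma+\tau-1}=\frac{\gamma-a}{\sqrt{\gamma-a^2}},\qquad 1-\tau=\frac{a(2\gamma-a-\gamma a)}{\gamma-a^2}.$$
Substituting in (3) gives $r_\gamma(\tau)=a^2/(\gamma-a^2)$, which proves the first claim.

For the second claim, use the continuity of $r_\gamma$ to choose $\tau'\in(\tau,1)$ with $r_\gamma(\tau')>r$. Then apply the first claim to $\tau'$. ∎

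### A.2 Proof of Proposition 3.3

(a) Let $S=X^\top X$, so that $BB^\top=X'S^{-1}X'^\top$. By the Woodbury identity,
$$(I_K+BB^\top)^{-1}=I_K-X'(S+X'^\top X')^{-1}X'^\top=(I-H)_{\mathcal J,\mathcal J}.$$

(b) The interpolators are the vectors $X^\dagger Y+b$ with $b\in\ker X$. Minimizing over $b$ gives the first identity.

For $c\in\mathbb R^n$, the squared distance from $(c,0)$ to the column space of the combined design is
$$c^\top(I_n-H_{\mathcal I,\mathcal I})c=\min_\beta\{\|c-X\beta\|^2+\|X'\beta\|^2\}=\min_{Y\in\mathbb R^n}\{\|c-Y\|^2+\|BY\|^2\},$$
where the last step uses the first identity with $v=0$. The right side equals $c^\top\{I_n-(I_n+B^\top B)^{-1}\}c$, which gives the second identity. ∎

## B Quadratic functions of the noise

We use the following form of the Brascamp–Lieb inequality.

**Lemma B.1 (Chen, Dafnis and Paouris, 2015, Theorem 1).** Let $(U_1,\dots,U_n)$ be a centered Gaussian vector with covariance $A$. Suppose $p_i\ge1$ and $A\preceq\operatorname{diag}(p_1A_{11},\dots,p_nA_{nn})$. Then, for nonnegative measurable functions $F_i$,
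$$\mathbb E\prod_iF_i(U_i)\le\prod_i\{\mathbb EF_i(U_i)^{p_i}\}^{1/p_i}.$$

**Lemma B.2.** Let $\Xi=(\xi_1,\dots,\xi_n)$ have independent centered coordinates, with variances at least $1$ and fourth moments at most $\kappa$. Let $C$ be a matrix with $A=C^\top C\preceq I_n$. For every vector $d$ and every $s>0$,
$$\mathbb E\exp(-s\|C\Xi+d\|^2)\le\exp\{-s(1-4\kappa s)\operatorname{tr}A\}.$$

*Proof.* Let $\chi_i$ be the characteristic function of $\xi_i$. For a standard Gaussian vector $\zeta$, we have $e^{-s\|v\|^2}=\mathbb E\exp(\mathrm i\sqrt{2s}\,\zeta^\top v)$. With $U=C^\top\zeta\sim N(0,A)$, it follows that
$$\mathbb E\exp(-s\|C\Xi+d\|^2)\le\mathbb E\prod_i|\chi_i(\sqrt{2s}\,U_i)|.$$
Coordinates with $A_{ii}=0$ contribute a factor $1$ and can be dropped. Apply Lemma B.1 with $p_i=1/A_{ii}$. With $G\sim N(0,1)$, the right side is at most
$$\prod_i\Big\{\mathbb E\,\big|\chi_i(\sqrt{2sA_{ii}}\,G)\big|^{1/A_{ii}}\Big\}^{A_{ii}}. \tag{4}$$

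Let $\xi_i'$ be an independent copy of $\xi_i$. Then $\mathbb E(\xi_i-\xi_i')^2\ge2$ and $\mathbb E(\xi_i-\xi_i')^4\le8\kappa$. The inequality $\cos v\le1-v^2/2+v^4/24$ gives
$$|\chi_i(t)|^2=\mathbb E\cos\{t(\xi_i-\xi_i')\}\le1-t^2+\kappa t^4/3\le\exp(-t^2+\kappa t^4/3).$$
Put $\omega=sG^2-\tfrac23\kappa s^2G^4$. Since $A_{ii}\le1$ and $|\chi_i|\le1$,
$$\big|\chi_i(\sqrt{2sA_{ii}}\,G)\big|^{1/A_{ii}}\le e^{-\omega_+}\le1-\omega_++\tfrac12\omega_+^2\le1-\omega+\tfrac12s^2G^4.$$
The expectation of the right side is $1-s+(2\kappa+\tfrac32)s^2$. As $\kappa\ge1$, this is at most $\exp\{-s(1-4\kappa s)\}$. Substituting in (4) completes the proof. ∎

## C Deferred proofs from Section 4

### C.1 Proof of Proposition 4.1

Write $\psi=\psi_\gamma(\lambda)$ and $k=K+1$, and define
$$\theta(u)=\frac{\mathbb E(Te^{-uT})}{\mathbb Ee^{-uT}}=-\frac{d}{du}\log\mathbb Ee^{-uT}.$$

*Step 1. Turning a training row into a ghost row.* The training rows are exchangeable, and $T$ is symmetric in them. By Corollary 3.2(i) and (ii),
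$$\mathbb E(Te^{-uT})=n\,\mathbb E\{(1-h_1)e^{-uT}\}\ge ne^{-u}\,\mathbb E\{\Phi(h_1')e^{-uT'}\}.$$

*Step 2. Averaging over the ghost rows.* In the primed system, the $k$ rows indexed by $\{1\}\cup\mathcal J$ all have weight $\rho$. Permuting them leaves $T'$ unchanged and permutes their leverages. We may therefore replace $\Phi(h_1')$ in the last expectation by the average of $\Phi(h_j')$ over these rows.

Since $\Phi$ is convex and nonincreasing, Corollary 3.2(iii) bounds this average below by $\Phi\{(p-n+1+T)/k\}$. Also $e^{-uT'}\ge e^{-uT}$. Hence
$$\mathbb E(Te^{-uT})\ge ne^{-u}\,\mathbb E\Big\{\Phi\Big(\frac{p-n+1+T}{k}\Big)e^{-uT}\Big\}.$$
Divide by $\mathbb Ee^{-uT}$ and apply Jensen's inequality under the probability measure with density proportional to $e^{-uT}$. This gives
$$\theta(u)\ge ne^{-u}\,\Phi\Big(\frac{p-n+1+\theta(u)}{k}\Big). \tag{5}$$

*Step 3. Solving the inequality.* Let $D=p-n+1+n\psi$. By (1), $D=n\lambda(1-\psi)/\psi$. Since $k\rho\ge n\lambda$,
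$$\frac Dk\le\frac\rho\psi,\qquad \frac{k\rho}{k\rho+D}\ge\frac{n\lambda}{n\lambda+D}=\psi.$$
It follows that
$$\Phi(D/k)=\Big(1-\frac Dk\Big)_+\frac{k\rho}{k\rho+D}\ge\psi-\rho.$$
If $\theta(u)\le n\psi$, then (5) and the monotonicity of $\Phi$ give $\theta(u)\ge ne^{-u}(\psi-\rho)$. If $\theta(u)>n\psi$, the same inequality is immediate. Setting $u=0$ proves the bound on $\mathbb ET$, and integrating over $u$ proves the bound on the Laplace transform. ∎

### C.2 Proof of Theorem 4.2

*Step 1. The ghost regression.* For $\rho\in(0,1]$, let $K=\lfloor n\lambda/\rho\rfloor$, so that $K\rho\le n\lambda\le(K+1)\rho$. Define
$$F=\min_\beta\Big\{n\hat L(\beta)+\rho\sum_{j\in\mathcal J}e_\beta(z_j)^2\Big\}. \tag{6}$$
This is a weighted residual sum of squares. Thus $F=\|(I-H)b\|^2$, where $b_i=y_i$ for $i\in\mathcal I$ and $b_j=\sqrt\rho\,g(z_j)$ for $j\in\mathcal J$.

Let $C$ consist of the first $n$ columns of $I-H$, and let $\Xi$ be the vector of training noises. Then
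$$F=\|C\Xi+d\|^2,\qquad C^\top C=(I-H)_{\mathcal I,\mathcal I}\preceq I_n,\qquad \operatorname{tr}(C^\top C)=T. \tag{7}$$
Here $C$ and $d$ depend only on $z_1,\dots,z_{n+K}$. Given these inputs, the coordinates of $\Xi$ are independent and centered.

*Step 2. Proof of part (a).* By (7), Assumption A and Proposition 4.1,
$$\mathbb EF\ge\mathbb ET\ge n(\psi-\rho).$$
The estimator $\hat\beta$ is independent of the ghost sample. Inserting it in (6) gives
$$\mathbb EF\le n\,\mathbb E\hat L(\hat\beta)+n\lambda\,\mathbb ER_\infty(\hat\beta).$$
Combine the two bounds and let $\rho\to0$.

*Step 3. An upper bound on the Laplace transform.* For part (b), it suffices to treat finite $M$. Set
$$s=\frac{\varepsilon}{20\kappa},\qquad \rho=\frac1{sM},\qquad u=s(1-4\kappa s).$$
The condition on $M$ gives $\rho\le\varepsilon\psi/4<1$. Moreover,
$$1-e^{-u}\ge u-u^2/2\ge s(1-5\kappa s)=s(1-\varepsilon/4).$$
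Apply Lemma B.2 conditionally on the inputs, and then Proposition 4.1. We obtain
$$\mathbb Ee^{-sF}\le\mathbb Ee^{-uT}\le\exp\{-sn\psi(1-\varepsilon/4)^2\}\le\exp\{-sn\psi(1-\varepsilon/2)\}. \tag{8}$$

*Step 4. A lower bound on the bad event.* Let $\mathcal E$ be the event that some $\beta$ satisfies
$$\hat L(\beta)+\lambda R_M(\beta)<(1-\varepsilon)\psi.$$
It depends only on the training data, and it is measurable because the left side is continuous in $\beta$. Fix training data in $\mathcal E$ and one such $\beta$. Then
$$\frac{R_M(\beta)}M\le\frac{\psi}{\lambda M}\le\frac\varepsilon4.$$

Insert $\beta$ in (6) and average over the ghost sample. Using $s\rho=1/M$ and $1-e^{-v}\le\min(1,v)$, we get
$$\mathbb E(e^{-sF}\mid\text{training data})\ge e^{-sn\hat L(\beta)}\Big\{\mathbb E_ze^{-e_\beta(z)^2/M}\Big\}^K\ge e^{-sn\hat L(\beta)}\Big\{1-\frac{R_M(\beta)}M\Big\}^K.$$
We have $K/M\le sn\lambda$, and $\log(1-v)\ge-v/(1-\varepsilon/4)$ for $0\le v\le\varepsilon/4$. The last expression is therefore at least
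$$\exp\Big\{-sn\,\frac{\hat L(\beta)+\lambda R_M(\beta)}{1-\varepsilon/4}\Big\}\ge\exp\Big\{-sn\psi\,\frac{1-\varepsilon}{1-\varepsilon/4}\Big\}\ge\exp\{-sn\psi(1-3\varepsilon/4)\}.$$

*Step 5. Concluding the proof.* Step 4 gives
$$\mathbb Ee^{-sF}\ge\mathbb P(\mathcal E)\exp\{-sn\psi(1-3\varepsilon/4)\}.$$
Comparing with (8),
$$\mathbb P(\mathcal E)\le\exp(-sn\psi\varepsilon/4)=\exp\{-\varepsilon^2n\psi/(80\kappa)\}.\qquad∎$$

### C.3 Proof of Corollary 4.3

(a) Given $r<r_\gamma(\tau)$, Lemma 2.2 provides $\lambda$ with $\psi_\gamma(\lambda)>\tau+\lambda r$. Theorem 4.2(a) then gives $\mathbb ER_\infty(\hat\beta)>r$. Let $r$ increase to $r_\gamma(\tau)$.

(b) By Lemma 2.2, we can choose $\lambda$ and $\varepsilon$ such that $(1-\varepsilon)\psi_{\gamma_0}(\lambda)>\tau+\lambda r$. Since $\psi_\gamma(\lambda)\to\psi_{\gamma_0}(\lambda)$ and $M_n\to\infty$, Theorem 4.2(b) applies for all large $n$ and gives the claim.

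(c) Here $R_\infty(\beta)=\|\beta\|^2$. The ridge estimator $\hat\beta_\lambda$ attains
$$V_n(\lambda)=\min_\beta\{\hat L(\beta)+\lambda\|\beta\|^2\}=\frac1n\,Y^\top\Big(I_n+\frac{XX^\top}{n\lambda}\Big)^{-1}Y.$$
Given $X$, this has variance at most $2/n$, and its mean is the left side of (2). Hence $V_n(\lambda)\to\psi_{\gamma_0}(\lambda)$ in probability for each $\lambda>0$.

The function $V_n$ is concave, with derivative $\|\hat\beta_\lambda\|^2$. Bounding this derivative by difference quotients shows that $\|\hat\beta_\lambda\|^2\to\psi_{\gamma_0}'(\lambda)$ in probability. Therefore
$$\hat L(\hat\beta_\lambda)\to\psi_{\gamma_0}(\lambda)-\lambda\psi_{\gamma_0}'(\lambda)\quad\text{in probability}.$$
Choose $\lambda$ as in the first claim of Lemma 2.2. ∎

## D Deferred proofs from Section 5

### D.1 Two identities

All weights equal $1$ in this section. The principal minors of order $j$ of a rank-$r$ orthogonal projection sum to $\binom rj$, the $j$th elementary symmetric function of its eigenvalues. This is the identity behind volume sampling (Dereziński and Warmuth, 2018).

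Since the rows are exchangeable, all principal minors of $H$ of a given order have the same expectation, and likewise for $I-H$. Thus
$$\mathbb E\det H_{\mathcal I,\mathcal I}\le\binom pn\Big/\binom{n+K}n. \tag{9}$$
Under Assumption D with $n\ge p$, the matrix $I-H$ has rank $n+K-p$, and so
$$\mathbb E\det(I-H)_{\mathcal J,\mathcal J}=\frac{\binom{n+K-p}K}{\binom{n+K}K}=\frac{\binom np}{\binom{n+K}p}=\prod_{i=1}^K\frac{n-p+i}{n+i}. \tag{10}$$

Next, let $\Xi\sim N(0,I_n)$, $B\in\mathbb R^{K\times n}$, $d\in\mathbb R^K$ and $t\ge1$. A Gaussian integral gives
$$\mathbb E\exp\Big(-\frac{\|B\Xi+d\|^2}{2t^2}\Big)=\frac{\exp\{-\frac12d^\top(t^2I_K+BB^\top)^{-1}d\}}{\det(I_K+BB^\top/t^2)^{1/2}}\le\frac{t^K}{\det(I_K+BB^\top)^{1/2}}. \tag{11}$$
Equality holds when $d=0$ and $t=1$.

### D.2 Proof of Theorem 5.1

Let $v=(g(z_j))_{j\in\mathcal J}$. For every $\beta$, independence of the ghost points gives
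$$m_t(\beta)^K=\mathbb E_{\mathrm{ghost}}\exp\Big(-\frac{\|X'\beta-v\|^2}{2t^2}\Big). \tag{12}$$

(a) By Proposition 3.3(a), $X'\hat\beta-v=B\Xi+d$, where $B$ and $d$ depend only on the inputs. Average (12) over the noise using (11), and apply Proposition 3.3(a) again. This yields
$$\mathbb E\,m_t(\hat\beta)^K\le t^K\,\mathbb E\{\det(I-H)_{\mathcal J,\mathcal J}\}^{1/2}.$$
Jensen's inequality and (10) complete the proof.

(b) If $\operatorname{rank}X<n$, then almost surely no interpolator exists, because $Y$ has a density given the inputs. If $\operatorname{rank}X=n$, then (12) and Proposition 3.3(b) give
$$\sup_{\beta:\,X\beta=Y}m_t(\beta)^K\le\mathbb E_{\mathrm{ghost}}\exp\Big(-\frac{\|BY-\Pi v\|^2}{2t^2}\Big).$$
Again $BY-\Pi v=B\Xi+d$, with $B$ and $d$ depending only on the inputs. Moreover,
$$\det(I_K+BB^\top)^{-1}=\det(I_n+B^\top B)^{-1}=\det H_{\mathcal I,\mathcal I}.$$
By (11), the expected supremum is at most $t^K\,\mathbb E(\det H_{\mathcal I,\mathcal I})^{1/2}$. Jensen's inequality and (9) complete the proof. ∎

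### D.3 Proof of Corollary 5.2

Let $k=|p-n|$. For every $\beta$,
$$\mathbb P_z\{|e_\beta(z)|\le t\}\le e^{1/2}\,m_t(\beta). \tag{13}$$

(a) Take $K=\lceil\log(1/\delta)\rceil$. The product in (10) is at most $(L/n)^K$. By Theorem 5.1(a) and Markov's inequality, with probability at least $1-\delta$,
$$m_t(\hat\beta)\le\delta^{-1/K}\,t\sqrt{L/n}\le e\,t\sqrt{L/n}.$$
Now use (13) and $e^{3/2}<5$.

(b) Let $\ell=\log(en/L)\ge1$ and $K=\lceil L\ell\rceil$, so that $k<L\le K\le2L\ell$. Then
$$\binom pn\Big/\binom{n+K}n=\prod_{i=k+1}^K\frac i{n+i}\le\Big(\frac Kn\Big)^{K-k}.$$
By Theorem 5.1(b) and Markov's inequality, with probability at least $1-\delta$, every interpolator satisfies
$$m_t(\beta)\le t\sqrt{K/n}\;\delta^{-1/K}\,(n/K)^{k/(2K)}.$$
Since $n/K\le e^\ell$ and $K\ge L\ell\ge L$, the product of the last two factors is at most
$$\exp\Big\{\frac{\log(1/\delta)+k/2}{L}\Big\}\le e.$$
Now use (13), $K\le2L\ell$ and $\sqrt2\,e^{3/2}<7$. ∎

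### D.4 Proof of Theorem 5.3

Let $W=\mathbb E_z\exp\{-\frac12\|(\hat\Theta-\Theta)^\top x\|^2\}$. With $B=X'X^\dagger$, we have $X'(\hat\Theta-\Theta)=BE$.

The two columns $E_1,E_2$ of $E$ are independent standard Gaussian vectors. Expand $W^K$ as in (12), and apply the equality case of (11) to each column. Proposition 3.3(a) and (10) then give, for every integer $K\ge1$,
$$\mathbb EW^K=\mathbb E\exp\Big(-\frac{\|BE_1\|^2+\|BE_2\|^2}2\Big)=\mathbb E\det(I_K+BB^\top)^{-1}=\prod_{i=1}^K\frac{n-p+i}{n+i}.$$
These are the moments of the $\mathrm{Beta}(n-p+1,p)$ distribution. A distribution on $[0,1]$ is determined by its moments, so $1-W\sim\mathrm{Beta}(p,n-p+1)$. ∎
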